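\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[a4paper,margin=2.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\h}{\mathsf h}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\mathfrak f}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Lim}[1]{\ensuremath{(\mathsf{Lim}_{#1})}}
\newcommand{\LimAll}{\ensuremath{(\mathsf{Lim})}}
\newcommand{\Grey}{\ensuremath{(\mathsf{Grey})}}
\DeclareMathOperator{\Coag}{Coag}

\title{Necessary and sufficient conditions for the scaling limit\\ of trees with fixed degrees and heights}
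\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc-Renaudie and Kammerer gave sufficient conditions for the convergence of uniform random trees with prescribed degrees and heights. We replace their Gromov--Hausdorff--Prokhorov tightness assumption by a necessary and sufficient one, show that their convergence assumptions are necessary outside an explicit degenerate case, and determine when the limit is compact. The main tool is that a branching process computes the expected number of ancestors of a generation up to an additive error of at most $1$. We apply this to Bienaymé--Galton--Watson trees in a varying environment that may have fixed times of discontinuity.
\end{abstract}

\section{Introduction}
\subsection{Model}
We study the random trees introduced by Blanc-Renaudie and Kammerer in \cite{BK}. For each $n\ge1$, fix non-negative integers $(d^n_{i,j})_{i\ge0,j\ge1}$, non-increasing in $j$, of which finitely many are non-zero. Set $D^n_i=\sum_jd^n_{i,j}$, $N^n_0=1$ and $N^n_{i+1}=D^n_i$, and assume that $d^n_{i,j}=0$ for $j>N^n_i$. Level $i$ of the tree $\T^n$ consists of the vertices $(i,1),\dots,(i,N^n_i)$. The map $\f_i$ sending each vertex of level $i+1$ to its father is uniform among the maps that give $d^n_{i,j}$ children to each $(i,j)$, and these maps are independent.

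Let $\h^n$ be the height of $\T^n$. We write $\T^n/n$ for the set of vertices, rooted at $(0,1)$, with the graph distance divided by $n$ and the uniform probability measure $\mu^n$. We use the rooted Gromov--Prokhorov (GP) and Gromov--Hausdorff--Prokhorov (GHP) topologies, see Appendix~\ref{sec:top}. The \emph{sample matrix} of a rooted measured space is the array of distances between its root and i.i.d.\ random points $V_1,V_2,\dots$ of the space. We often omit the superscript $n$.

\subsection{Main results}
We first recall the limits found in \cite{BK}. A \emph{mass partition} is a non-increasing sequence $\theta=(\theta_j)_{j\ge1}$ of non-negative numbers such that $\theta_0:=1-\sum_{j\ge1}\theta_j\ge0$. Put $\|\theta\|^2=\sum_{j\ge1}\theta_j^2$. To \emph{colour} objects according to $\theta$ is to give each of them, independently, the colour $j\ge1$ with probability $\theta_j$, and no colour with probability $\theta_0$.

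Let $\nu$ be a non-atomic probability measure with support $[0,1]$, let $\rho$ be a non-atomic measure on $(0,1)$, and let $\Theta=(\theta(t))_{0<t<1}$ be mass partitions such that $J=\{t:\theta_1(t)>0\}$ is countable. We call $(\nu,\rho,\Theta)$ \emph{admissible} if
\[\sigma:=\rho+\sum_{t\in J}\|\theta(t)\|^2\delta_t\]
is locally finite on $(0,1)$, and if every open interval $I\ne\emptyset$ of $(0,1)$ satisfies $\rho(I)>0$ or $\sum_{t\in I,j\ge1}\theta_j(t)=\infty$. Such a triple defines a random measured tree $\T(\nu,\rho,\Theta)$, which we identify with the support of its measure. Its sample matrix is obtained as follows. The points $V_r$ have i.i.d.\ heights of law $\nu$, and their ancestral lines run downwards. Each pair of lines merges at rate $\rho(\mathrm dt)$. At each $t\in J$ the lines are coloured according to $\theta(t)$, and lines of the same colour merge. All remaining lines merge at height $0$.

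Let $p^n_i=\sum_j\binom{d^n_{i,j}}2/\binom{D^n_i}2$, with $p^n_i=0$ if $D^n_i\le1$. We write \LimAll{} for the following four assumptions of \cite{BK} taken together.

\begin{mdframed}
\begin{description}
\item[\Lim{\nu}] The height of a uniform vertex of $\T^n/n$ converges in law to $\nu$.
\item[\Lim{\rho}] $\sum_{1\le i<n}p^n_i\delta_{i/n}\to\sigma$ vaguely on $(0,1)$.
\item[\Lim{\Theta}] $\sum_{1\le i<n,\,j:\,d^n_{i,j}>0}\delta_{(i/n,\,d^n_{i,j}/D^n_i)}\to\sum_{t,\,j\ge1:\,\theta_j(t)>0}\delta_{(t,\theta_j(t))}$ vaguely on $(0,1)\times(0,\infty)$.
\item[\Lim{\neq}] For each $\e>0$ there is $\delta>0$ such that, for all $n$, the heights $i\in(\e n,(1-\e)n)$ with $d^n_{i,1}>\e D^n_i$ are more than $\delta n$ apart.
\end{description}
\end{mdframed}

By \cite[Theorem 1.2]{BK}, \LimAll{} implies that $\T^n/n\to\T(\nu,\rho,\Theta)$ in law for the GP topology. (The distances to the root are included in \cite[Proposition 3.4]{BK}.) For the GHP topology, \cite[Theorem 1.3]{BK} further assumes that $\h^n\sim n$ and that the following holds with $w(k)=(\log\log k)^{-2}$: for all $0<\alpha<\beta<1$ there are $n_0,k_0$ such that, for $n\ge n_0$, $k_0\le k\le\max_mD^n_m$ and $\alpha n\le i\le\beta n$,
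\begin{equation}\label{eq:BK}
\sum_{i\le m\le i+nw(k)}\tau^n_m(k)\ge\log k,\qquad\text{where}\quad\tau^n_m(k)=\sum_j\frac{d^n_{m,j}}{D^n_m}\min\Big(k\,\frac{d^n_{m,j}-1}{D^n_m-1},1\Big)
\end{equation}
and $\tau^n_m=\infty$ if $D^n_m\le1$. The authors point out that this condition is not optimal.

To state the optimal one, define for $i<\h^n$ and $0\le a\le b\le\h^n$
\[
\varphi^n_i(x)=\sum_{j\le N^n_i}\Big(1-\big(1-x/D^n_i\big)^{d^n_{i,j}}\Big),\qquad
\Phi^n_{a,b}=\varphi^n_a\circ\dots\circ\varphi^n_{b-1},\qquad
u^n_{a,b}=\Phi^n_{a,b}(N^n_b).
\]
Here $0^0=1$, and $\varphi^n_i$ maps $[0,N^n_{i+1}]$ into $[0,N^n_i]$. We set $u^n_{a,b}=0$ if $b>\h^n$.

\begin{mdframed}
\begin{description}
\item[\Grey] For all $0<s<t$, we have $\ \limsup_{n\to\infty}u^n_{\fl{sn},\fl{tn}}<\infty$.
\end{description}
\end{mdframed}

Call a mass partition \emph{degenerate} if it has finitely many non-zero terms and these add up to $1$.

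\begin{theorem}\label{th:main}
Let $(\nu,\rho,\Theta)$ be admissible.
\begin{enumerate}
\item[(i)] Under \LimAll, we have $\T^n/n\to\T(\nu,\rho,\Theta)$ in law for the GHP topology if and only if $\h^n\sim n$ and \Grey{} holds.
\item[(ii)] Assume that no $\theta(t)$ is degenerate. If $\T^n/n\to\T(\nu,\rho,\Theta)$ in law for the GP topology, then \LimAll{} holds.
\end{enumerate}
Hence, when no $\theta(t)$ is degenerate, GP convergence to $\T(\nu,\rho,\Theta)$ is equivalent to \LimAll, and GHP convergence to it is equivalent to \LimAll, $\h^n\sim n$ and \Grey{} together.
\end{theorem}

The restriction in (ii) is exact: the implication fails whenever some $\theta(t)$ is degenerate (Remark~\ref{rem:deg}). Part (i) is a special case of the next result, which does not assume \LimAll.

\begin{theorem}\label{th:tight}
Let the degrees be arbitrary.
\begin{enumerate}
\item[(i)] The sequence $(\T^n/n)$ is GHP-tight if and only if $\h^n=O(n)$ and \Grey{} holds.
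\item[(ii)] Assume that the sample matrices converge in law, and that \Lim{\nu} holds for some probability measure $\nu$ with support $[0,1]$. Then $\T^n/n$ converges in law for the GHP topology to a space whose measure has full support if and only if $\h^n\sim n$ and \Grey{} holds.
\end{enumerate}
\end{theorem}

This theorem rests on a non-asymptotic estimate. Let $A_{a,b}$ be the number of vertices of level $a$ that have a descendant at level $b$.

\begin{theorem}\label{th:anc}
For all degrees, all $0\le a\le b$ and all $z\in[0,1]$,
\[u_{a,b}\le\E[A_{a,b}]\le u_{a,b}+1\qquad\text{and}\qquad\E\big[z^{A_{a,b}}\big]\le e^{-(1-z)u_{a,b}}.\]
\end{theorem}

Compactness of the limit is decided by a continuous analogue of \Grey. Put $\kappa_c(x)=x/(1+cx/2)$ and $f_\theta(x)=\theta_0x+\sum_{j\ge1}(1-e^{-\theta_jx})$. For $0<s<t<1$ and finite sets $F=\{r_1<\dots<r_m\}\subset J\cap(s,t)$, let
\[
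\Psi^F_{s,t}=\kappa_{\rho([s,r_1])}\circ f_{\theta(r_1)}\circ\kappa_{\rho([r_1,r_2])}\circ\dots\circ f_{\theta(r_m)}\circ\kappa_{\rho([r_m,t])},\qquad
\Psi_{s,t}=\inf_F\Psi^F_{s,t},\qquad U_{s,t}=\sup_{\lambda\ge0}\Psi_{s,t}(\lambda).
\]

\begin{theorem}\label{th:compact}
Let $(\nu,\rho,\Theta)$ be admissible. If $U_{s,t}<\infty$ for all $0<s<t<1$, then $\T(\nu,\rho,\Theta)$ is a.s.\ compact. Otherwise it is a.s.\ not compact.
\end{theorem}

\begin{remark}
In \cite[Remark 1.4]{BK}, condition \eqref{eq:BK} is compared with the integrability of $1/\psi$, where $\psi(k)=k\tau(k)$. Proposition~\ref{prop:test} gives a sufficient condition of this kind, which allows $w(k)=(\log\log k)^{-\gamma}$ for every $\gamma>1$. However, no criterion that depends on the $\tau^n_i$ only up to constant factors can be necessary and sufficient (Example~\ref{ex:two}).
\end{remark}

\subsection{Connections with previous works and applications}
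Let $g_i(y)=N_i^{-1}\sum_{j\le N_i}y^{d_{i,j}}$ be the generating function of the degree of a uniform vertex of level $i$. Then
\begin{equation}\label{eq:gf}
\Phi_{a,b}(x)=N_a\big(1-g_a\circ\dots\circ g_{b-1}(1-x/N_b)\big).
\end{equation}
So $u_{a,b}/N_a$ is a survival probability for the branching process with these offspring laws. Our condition is therefore an inhomogeneous version of Grey's condition \cite{Grey}, in the discrete form that Duquesne and Le Gall use for Galton--Watson trees \cite[Chapter 2]{DLG}.

For $\Lambda$-coalescents, Bertoin and Le Gall \cite{BLG} observed that Schweinsberg's criterion for coming down from infinity \cite{Sch} is equivalent to Grey's condition, and Berestycki, Berestycki and Limic \cite{BBL} explained this by a small-time coupling. With simultaneous mergers, the corresponding integral test is sharp under a regularity assumption but not in general, see \cite{Limic}. Theorem~\ref{th:anc} is a comparison in the same spirit, which needs neither homogeneity nor regularity. Its lower bound combines two classical ideas: the duality between ancestors and descendants \cite{Mohle}, and the comparison of sampling with and without replacement \cite{Hoe}. The limits of finite samples in homogeneous Cannings models were classified by Möhle and Sagitov \cite{MS}.

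After \cite{BK}, the closest work is that of Li, Wang and Zheng \cite{LWZ}. They consider inhomogeneous Cannings trees with levels of size of order $n$ and binary limits. Under moment assumptions they prove convergence of the contour functions, which we do not study here, and they give an example where tightness fails. As in their paper, we use the ancestors of a grid of levels as a net and bound from below the mass near each of them. The role of such mass bounds in passing from GP to GHP convergence was identified by Athreya, Löhr and Winter \cite{ALW}.

Finally, \cite[Remark 5.2]{BK} asks for scaling limits of Bienaymé--Galton--Watson (BGW) trees in varying environment when the limiting environment has fixed times of discontinuity. Theorem~\ref{th:BGW} gives such limits in the non-explosive case, under an optimal tightness condition. The reduced forests in its proof are in the spirit of Duquesne and Winkel \cite{DW1}; see also \cite{DW2} for recent results in constant environment.

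\paragraph{Plan of the paper:} Section~\ref{sec:anc} proves Theorem~\ref{th:anc}. Section~\ref{sec:GHP} deduces Theorems~\ref{th:tight} and~\ref{th:main}(i). Theorem~\ref{th:main}(ii) is proved in Section~\ref{sec:GP} and Theorem~\ref{th:compact} in Section~\ref{sec:compact}. Section~\ref{sec:BGW} treats BGW trees. Appendix~\ref{sec:top} lists the topological facts that we use.

\section{The number of ancestors}\label{sec:anc}
In this section $n$ is fixed and $a\le b\le\h^n$. We bound $A_{a,b}$ from below by following descendants, and from above by following ancestors.

Each $\varphi_i$ is increasing, concave and $1$-Lipschitz, with $\varphi_i(0)=0$. In particular $\varphi_i(x)\le x$, so that
\begin{equation}\label{eq:mono}
u_{a,b}\le u_{a',b'}\le N_{a'}\qquad\text{for }a\le a'\le b'\le b.
\end{equation}
The law of $\f_i$ is invariant under permutations of level $i+1$. Hence the number $A_{a,b}(k)$ of ancestors at level $a$ of $k$ given distinct vertices of level $b$ has a law that does not depend on these vertices.

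\begin{lemma}\label{lem:lower}
Let $x\in[0,N_b]$ and let $B$ be binomial with parameters $(N_b,x/N_b)$, independent of the tree. For $z\in[0,1]$,
\[\E\big[z^{A_{a,b}(B)}\big]\le\exp\big(-(1-z)\Phi_{a,b}(x)\big).\]
\end{lemma}

\begin{proof}
Let $S_a$ contain each vertex of level $a$ independently with probability $1-z$, and let $S_i$ be the set of descendants of $S_a$ at level $i$. By invariance, given its size, $S_i$ is a uniform subset of level $i$. Maclaurin's inequality states that the average of $\prod_{j\in S}y_j$ over the $m$-element subsets $S$ of $\{1,\dots,N\}$ is at most $(N^{-1}\sum_jy_j)^m$, for non-negative $y_j$. Since $|S_{i+1}|=\sum_{(i,j)\in S_i}d_{i,j}$, it gives $\E[y^{|S_{i+1}|}]\le\E[g_i(y)^{|S_i|}]$ for $y\in[0,1]$. Iterating, with $G=g_a\circ\dots\circ g_{b-1}$,
\[\E\big[y^{|S_b|}\big]\le\E\big[G(y)^{|S_a|}\big]=\big(1-(1-z)(1-G(y))\big)^{N_a}\le e^{-(1-z)N_a(1-G(y))}.\]
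Now mark each vertex of level $b$ independently with probability $x/N_b$, and take $y=1-x/N_b$. The probability that $S_b$ contains no marked vertex is $\E[y^{|S_b|}]$. This is also the probability that no ancestor of a marked vertex lies in $S_a$, which is $\E[z^{A_{a,b}(B)}]$. We conclude by \eqref{eq:gf}.
\end{proof}

\begin{lemma}\label{lem:upper}
For $1\le k\le N_b$, we have $\E[A_{a,b}(k)]\le1+\Phi_{a,b}(k-1)$.
\end{lemma}

\begin{proof}
Fix $i$ and let $m(k)$ be the expected number of fathers of $k$ distinct vertices of level $i+1$. For $1\le k<D_i$, the difference $m(k+1)-m(k)$ is the probability that a given vertex has no sibling among $k$ others. Given that its father is $(i,j)$, its siblings are a uniform set of $d_{i,j}-1$ of the other $D_i-1$ vertices. Therefore
\[
m(k+1)-m(k)=\sum_{j:\,d_{i,j}\ge1}\frac{d_{i,j}}{D_i}\prod_{r=1}^{d_{i,j}-1}\Big(1-\frac k{D_i-r}\Big)_+
\le\sum_{j:\,d_{i,j}\ge1}\frac{d_{i,j}}{D_i}\Big(1-\frac k{D_i}\Big)^{d_{i,j}-1}=\varphi_i'(k).
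\]
By concavity $\varphi_i'(k)\le\varphi_i(k)-\varphi_i(k-1)$. As $m(1)=1$, summing gives $m(k)-1\le\varphi_i(k-1)$ for $1\le k\le D_i$.

Let now $K_i=A_{i,b}(k)$. The ancestors at level $i+1$ are independent of $\f_i$, so by Jensen's inequality
\[\E[K_i-1]\le\E[\varphi_i(K_{i+1}-1)]\le\varphi_i(\E[K_{i+1}-1]).\]
The lemma follows by downward induction from $K_b=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:anc}]
The case $b>\h^n$ is trivial. Otherwise, Lemma~\ref{lem:upper} with $k=N_b$ gives the upper bound on $\E[A_{a,b}]$, and Lemma~\ref{lem:lower} with $x=N_b$ gives the bound on $\E[z^{A_{a,b}}]$. The latter is an equality at $z=1$, and comparing left derivatives there gives $\E[A_{a,b}]\ge u_{a,b}$.
\end{proof}

\section{GHP convergence}\label{sec:GHP}
We first characterise tightness, then show that all balls have non-negligible mass, and finally compare \Grey{} with \eqref{eq:BK}. With Section~\ref{sec:BGW} in mind, Propositions~\ref{prop:tight} and~\ref{prop:conv} allow random degrees, the tree being built conditionally on them.

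\subsection{Tightness}
Given $\delta>0$ and $n\ge1/\delta$, put $a_r=\fl{r\delta n}$. Let $R_r$ be the set of vertices of level $a_r$ with a descendant at level $a_{r+1}$, and let $L_r$ be the set of vertices with height in $[a_{r-1},a_r]$.

\begin{proposition}\label{prop:tight}
For possibly random degrees, the following are equivalent:
\begin{enumerate}
\item[(a)] $(\T^n/n)$ is GHP-tight;
\item[(b)] $(\h^n/n)$ is tight, and $(A^n_{\fl{sn},\fl{tn}})_n$ is tight for all $0<s<t$;
\item[(c)] $(\h^n/n)$ is tight, and $(u^n_{\fl{sn},\fl{tn}})_n$ is tight for all $0<s<t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:anc} conditionally on the degrees. Markov's inequality shows that (c) implies (b). The converse follows from the conditional bound $\P(A_{a,b}\le M)\le2^Me^{-u_{a,b}/2}$.

For (a) we use the criterion (T2) of Appendix~\ref{sec:top}. The diameter of $\T^n$ lies between $\h^n$ and $2\h^n$. Vertices of level $b$ with distinct ancestors at level $a$ are more than $2(b-a)$ apart, so at least $A_{a,b}$ balls of radius $b-a$ are needed to cover $\T^n$. Thus (a) implies (b). Conversely, a vertex with height in $[a_{r+1},a_{r+2})$ is within distance $2\delta n$ of its ancestor in $R_r$, and a vertex below level $a_1$ is within $\delta n$ of the root. So $1+\sum_rA_{a_r,a_{r+1}}$ balls of radius $2\delta n$ cover $\T^n$, and under (b) this number is tight.
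\end{proof}

\subsection{The mass of balls}
\begin{lemma}\label{lem:mass}
Let the degrees be deterministic and let $c\le a\le b\le b'$. For $v$ at level $b$, let $F(v)$ be the proportion, among the vertices with height in $[a,b]$, of those that have the same ancestor as $v$ at level $c$. Then for $\eta>0$,
\[\P\big(\text{some $v$ of level $b$ has a descendant at level $b'$ and }F(v)\le\eta\big)\le\eta\,(1+u_{c,a})(1+u_{b,b'}).\]
\end{lemma}

\begin{proof}
Fix $v$. For $a\le i\le b$, partition level $i$ according to the ancestors at level $c$. Let $v_i$ be the ancestor of $v$ at level $i$, and let $F_i$ be the proportion of level $i$ that lies in the block of $v_i$. The partition has $A_{c,i}$ blocks and its law is invariant under permutations. It depends only on $\f_c,\dots,\f_{i-1}$, so it is independent of $v_i$. Hence
\[\E[1/F_i]=\E\Big[\sum_{j\le N_i}\frac1{|\text{block of }(i,j)|}\Big]=\E[A_{c,i}]\le1+u_{c,a}.\]
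Since $F(v)$ is a convex combination of the $F_i$ with deterministic weights, $\E[1/F(v)]\le1+u_{c,a}$, and so $\P(F(v)\le\eta)\le\eta(1+u_{c,a})$. Whether $v$ has a descendant at level $b'$ depends only on $(\f_i)_{i\ge b}$, which is independent of $F(v)$. It remains to sum over $v$ and use $\E[A_{b,b'}]\le1+u_{b,b'}$.
\end{proof}

\begin{proposition}\label{prop:conv}
For possibly random degrees, assume that $(\T^n/n)$ is GHP-tight, that the sample matrices converge in law, and that there are arbitrarily small $\delta>0$ for which
\begin{equation}\label{eq:slab}
\forall r\ge1,\qquad\lim_{\eta\to0}\limsup_{n\to\infty}\P\big(\h^n\ge a_{r+1},\ \mu^n(L_r)\le\eta\big)=0.
\end{equation}
Then $\T^n/n$ converges in law for the GHP topology, and the measure of the limit has full support.
\end{proposition}

\begin{proof}
Fix such a $\delta$, and consider the closed ball of radius $7\delta n$ around a vertex $x$ of $\T^n$. If $x$ is below level $a_3$, the ball contains every vertex below level $a_3$. So either it is the whole tree, or $\h^n\ge a_2$ and it contains $L_1$. Otherwise the height of $x$ is in $[a_{r+1},a_{r+2})$ for some $r\ge2$, and $x$ has an ancestor $v\in R_r$. The ball then contains every vertex of $L_r$ with the same ancestor as $v$ at level $a_{r-2}$. Its mass is thus at least $F(v)\mu^n(L_r)$, in the notation of Lemma~\ref{lem:mass} with $(c,a,b,b')=(a_{r-2},a_{r-1},a_r,a_{r+1})$. That lemma gives
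\[\P(\exists v\in R_r:F(v)\le\eta)\le\E\big[\min\big(1,\eta(1+u_{a_{r-2},a_{r-1}})(1+u_{a_r,a_{r+1}})\big)\big],\]
which tends to $0$ with $\eta$, uniformly in $n$, by Proposition~\ref{prop:tight}. As $\h^n/n$ is tight, we may restrict to boundedly many $r$. Together with \eqref{eq:slab}, this yields
\[\lim_{\eta\to0}\liminf_{n\to\infty}\P\big(\text{all closed balls of radius $7\delta$ in $\T^n/n$ have mass at least }\eta^2\big)=1.\]
By (T3), the measure of any subsequential GHP limit has full support. All these limits have the same sample matrix in law, hence the same law by (T1).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:tight} and~\ref{th:main}(i)]
Theorem~\ref{th:tight}(i) is Proposition~\ref{prop:tight} for deterministic degrees. For (ii), assume $\h^n\sim n$ and \Grey. If $r\delta<1$, then $\liminf\mu^n(L_r)\ge\nu(((r-1)\delta,r\delta))>0$. If $r\delta\ge1$, then $\h^n<a_{r+1}$ for large $n$. So \eqref{eq:slab} holds and Proposition~\ref{prop:conv} applies.

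Conversely, GHP convergence implies \Grey{} by (i). In the limit, the image of the measure under the distance to the root is a.s.\ $\nu$. If the measure has full support, the limit therefore has height $1$, so $\h^n/n\to1$.

Under \LimAll, the sample matrices converge to that of $\T(\nu,\rho,\Theta)$ by \cite{BK}. So Theorem~\ref{th:main}(i) follows from Theorem~\ref{th:tight}(ii) and (T1).
\end{proof}

\subsection{An integral test and two examples}
Suppose that $D_i\ge2$. We have $1-\varphi_i'(y)=\sum_{j:\,d_{i,j}\ge1}(d_{i,j}/D_i)(1-(1-y/D_i)^{d_{i,j}-1})$. For $\xi\in[0,1]$ and integers $m\ge0$, the quantity $1-(1-\xi)^m$ lies between $\frac12\min(m\xi,1)$ and $\min(m\xi,1)$. Hence $\tau_i(y)/4\le1-\varphi_i'(y)\le\tau_i(y)$. Since $\tau_i$ is concave, non-decreasing and zero at $0$, integrating gives
\begin{equation}\label{eq:tau}
x\big(1-\tau_i(x)\big)\le\varphi_i(x)\le x\big(1-\tau_i(x)/8\big),\qquad0\le x\le D_i.
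\end{equation}

\begin{proposition}\label{prop:test}
Let $w>0$ be non-increasing with $\int^\infty\frac{w(k)}{k\log k}\,\mathrm dk<\infty$. If $\h^n\sim n$ and \eqref{eq:BK} holds with this $w$, then \Grey{} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:mono} and $\h^n\sim n$, it suffices to bound $u_{a,b}$ for $a=\fl{sn}$, $b=\fl{tn}$ with $0<s<t<1$, and $n$ large. If $D_i=1$ for some $a\le i<b$, then $u_{a,b}\le1$. Otherwise $\tau_i\le1$ for all these $i$. Put $k_m=K^{2^m}$, where the integer $K\ge\max(k_0,8)$ is so large that $16\sum_{m\ge0}w(k_m)<(t-s)/2$. This is possible by the integrability assumption.

Let $k_m\le\max_iD_i$. Applying \eqref{eq:BK} at $i=a$ gives $1+nw(k_m)\ge\log k_m\ge2$, so a window $[i,i+nw(k_m)]$ contains at most $2nw(k_m)$ integers. By \eqref{eq:tau}, $u_{i,b}\le u_{i+1,b}\,e^{-\tau_i(k_m)/8}$ as long as $u_{i+1,b}\ge k_m$. Thus eight consecutive windows take a value at most $k_{m+1}=k_m^2$ to a value at most $k_m$. We do this for each such $m$, in decreasing order, starting from $u_{b,b}=N_b$. It takes fewer than $b-a$ steps in total, so $u_{a,b}\le K$.
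\end{proof}

\begin{example}\label{ex:one}
Let each of the levels $1,\dots,n$ have $N=N(n)\ge n$ vertices. At each level $1\le i<n$, let one vertex have degree $\lceil N/\sqrt n\rceil$, and let the others have degree $0$ or $1$. Then \LimAll{} holds with $\nu=\rho=\mathrm{Leb}$ and $J=\emptyset$, and the limit is compact. Also $\tau_i(x)\sim\min(x,\sqrt n)/n$ uniformly in $x>0$.

By \eqref{eq:tau}, $u_{\fl{sn},\fl{tn}}\ge Ne^{-(t-s+o(1))\sqrt n}$ for $0<s<t<1$. In the other direction, \eqref{eq:tau} shows that a value $x=e^{o(\sqrt n)}$ falls below $\sqrt n$ in $o(n)$ steps, after which $1/x$ increases by at least $1/(9n)$ at each step. Hence GHP convergence holds if and only if $\log N=o(\sqrt n)$. For $\log N\sim\sqrt n/\log n$ it holds although the condition of \cite{BK} fails at $k=N$.
\end{example}

\begin{example}\label{ex:two}
Take $N=n2^n$ in Example~\ref{ex:one}, and change the degrees at the levels $1\le i<n$ divisible by $\fl{\sqrt n}$ in one of two ways:
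\begin{enumerate}
\item[(a)] $2n$ vertices have degree $N/(2n)$, and the others are leaves;
\item[(b)] $n$ vertices have degree $N/(2n)$, another $N/2$ have degree $1$, and the others are leaves.
\end{enumerate}
Both sequences satisfy \LimAll{} with the same triple, and their functions $\tau^n_i$ differ by a factor at most $2$. In case (a), $\varphi_i\le2n$ at the changed levels, so \Grey{} holds by the argument of Example~\ref{ex:one}. In case (b), $\tau_i\le1/2$ at these levels, so \eqref{eq:tau} gives $u_{\fl{sn},\fl{tn}}\ge Ne^{-O(\sqrt n)}\to\infty$ for $0<s<t<1$.
\end{example}

\section{Necessary conditions for GP convergence}\label{sec:GP}
In this section we assume that $\T^n/n\to\T(\nu,\rho,\Theta)$ for the GP topology. We first deduce the convergence of the genealogies between two given heights. We then show that the merger at a height $t\in J$ cannot be produced in two steps, so that it comes from a single level of $\T^n$. This gives Theorem~\ref{th:main}(ii).

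\subsection{Ancestral partitions}
We use the standard theory of exchangeable partitions of $\N=\{1,2,\dots\}$, see \cite{Ber}. The space of partitions is compact for the convergence of the restrictions to each $[k]=\{1,\dots,k\}$. The \emph{$\theta$-paintbox} is obtained by colouring $\N$ according to $\theta$ and grouping the integers of the same colour, the uncoloured ones being singletons. It has a.s.\ finitely many blocks if $\theta$ is degenerate, and a.s.\ infinitely many otherwise. By Kingman's theorem, every exchangeable partition is a paintbox with a random $\theta$. The partition $\Coag(\pi',\pi'')$ is obtained by numbering the blocks of $\pi'$ in the order of their least elements, and merging those whose numbers lie in the same block of $\pi''$.

Let $\Pi^n_{a,b}$ be the partition of $\N$ in which $j\ne j'$ are together when $(b,j)$ and $(b,j')$ are vertices of $\T^n$ with the same ancestor at level $a$. If $a\le c\le b$ and $N_b,N_c\ge k$, then by independence and invariance of the $\f_i$,
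\begin{equation}\label{eq:coag}
\Pi^n_{a,b}\quad\text{and}\quad\Coag(\Pi^n_{c,b},\Pi^n_{a,c})\quad\text{have the same law on }[k].
\end{equation}
For $s<t$ in $(0,1)\setminus J$, let $\Pi_{s,t}$ be the partition formed at height $s$ by lines $1,2,\dots$ started at height $t$ in the coalescent driven by $(\rho,\Theta)$. In this coalescent, $k$ lines undergo a merger at a height in a given set $I$ with probability at most $\binom k2\sigma(I)$. We write $c(x,y)$ for the rescaled height at which the ancestral lines of $x$ and $y$ meet. The $c(V_q,V_r)$ are continuous functions of the sample matrix.

\begin{lemma}\label{lem:part}
Let $a_n/n\to s$ and $b_n/n\to t$ with $0<s<t<1$.
\begin{enumerate}
\item[(i)] If $\theta(t)$ is not degenerate, in particular if $t\notin J$, then $N^n_{b_n}\to\infty$.
\item[(ii)] If $s,t\notin J$, then $\Pi^n_{a_n,b_n}\to\Pi_{s,t}$ in law.
\end{enumerate}
\end{lemma}

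\begin{proof}
Fix $k$ and a small $\e>0$. Condition $V_1,\dots,V_k$ to have rescaled heights in $(t+\e,t+2\e)$. As $\nu$ is non-atomic with full support, the conditioned sample matrices still converge. Let $E$ be the open event that $c(V_q,V_r)<t-\e$ for all $q<r\le k$. Then
\[\liminf_{n\to\infty}\P(E\text{ holds in }\T^n/n)\ge\gamma-\binom k2\sigma\big([t-\e,t+2\e]\setminus\{t\}\big),\]
where $\gamma$ is the probability that the $\theta(t)$-paintbox separates $1,\dots,k$. The right-hand side tends to $\gamma$ as $\e\to0$. On $E$, for large $n$, the $k$ points have distinct ancestors at level $b_n$. If $\theta(t)$ is not degenerate then $\gamma>0$, so $N^n_{b_n}\ge k$ for large $n$. This proves (i).

For (ii) we have $\gamma=1$. Partition $[k]$ according to the ancestors of $V_1,\dots,V_k$ at level $a_n$. Since $\sigma(\{s\})=0$, this partition converges in law to its analogue at height $s$ in the limit tree. Given that the ancestors at level $b_n$ are distinct, it has the law of $\Pi^n_{a_n,b_n}$ on $[k]$. The same holds in the limit with $\Pi_{s,t}$. The probabilities of the conditioning events tend to $1$ as $n\to\infty$ and then $\e\to0$, which proves (ii).
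\end{proof}

\begin{lemma}\label{lem:indec}
Let $\pi',\pi''$ be independent exchangeable partitions of $\N$. Assume that $\Coag(\pi',\pi'')$ is a $\theta$-paintbox, with $\theta$ deterministic and not degenerate. Then $\pi'$ or $\pi''$ is a.s.\ the partition into singletons.
\end{lemma}

\begin{proof}
Almost surely, $\Coag(\pi',\pi'')$ has infinitely many blocks, and the sum $S$ of the squared frequencies of its blocks equals $\|\theta\|^2$. Suppose that the conclusion fails. Conditioning on the mass partitions of $\pi'$ and $\pi''$, we find deterministic $p,q$ with $p_1,q_1>0$ such that these two properties hold a.s.\ when $\pi'$ is a $p$-paintbox and $\pi''$ is a $q$-paintbox. By the first property, neither $p$ nor $q$ is degenerate. In particular $p_1<1$.

The coagulation colours the blocks of $\pi'$ according to $q$. Let $C_j$ be the colour of the block of frequency $p_j$, with $C_j=0$ if it has none. Put $W_0=0$ and, for $l\ge1$,
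\[W_l=q_lp_0+\sum_{j\ge2}p_j\mathbf 1_{C_j=l}.\]
The colour $l\ge1$ has frequency $W_l+p_1\mathbf 1_{C_1=l}$, so
\[S=\Big(p_1^2+\sum_{l\ge1}W_l^2+\sum_{j\ge2}p_j^2\mathbf 1_{C_j=0}\Big)+2p_1W_{C_1}.\]
Since $C_1$ is independent of $(C_j)_{j\ge2}$ and $S$ is constant, a.s.\ $W_l$ takes the same value for all $l\ge0$ with $q_l>0$. This value is $0$: either $q_0>0$, or there are infinitely many such $l$ while $\sum_lW_l\le1$. But $\E[W_1]=q_1(1-p_1)>0$, a contradiction.
\end{proof}

\subsection{Recovering the degrees}
\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
The convergence of the sample matrices contains \Lim{\nu}. By Lemma~\ref{lem:part}(i), $N_i\to\infty$ uniformly for $i/n$ in compact subsets of $(0,1)$.

\emph{Step 1: Two lines.} Put $\Lambda^n_{a,b}=-\sum_{a\le i<b}\log(1-p_i)$, and define the measures
\[\Lambda^n=-\sum_{1\le i<n}\log(1-p_i)\,\delta_{i/n},\qquad\Lambda=\rho-\sum_{t\in J}\log\big(1-\|\theta(t)\|^2\big)\,\delta_t.\]
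The measure $\Lambda$ is locally finite, because $\sigma$ is and $\|\theta(t)\|<1$ for all $t$. The integers $1$ and $2$ are separated in $\Pi^n_{a,b}$ with probability $e^{-\Lambda^n_{a,b}}$ when the levels $a,\dots,b$ have at least two vertices. They are separated in $\Pi_{s,t}$ with probability $e^{-\Lambda([s,t])}$. By Lemma~\ref{lem:part}(ii), $\Lambda^n\to\Lambda$ vaguely on $(0,1)$.

\emph{Step 2: Each $t\in J$ comes from one level.} Fix $t\in J$ and put $\lambda=\Lambda(\{t\})>0$. As $s\uparrow t$ and $s'\downarrow t$ outside $J$, the partition $\Pi_{s,s'}$ converges in law to the $\theta(t)$-paintbox. By Lemma~\ref{lem:part}(ii) and a diagonal argument, there are $a_n<b_n$, both equivalent to $tn$, such that $\Pi^n_{a_n,b_n}$ converges to this paintbox. In particular $\Lambda^n_{a_n,b_n}\to\lambda$. We claim that for all $c_n\in[a_n,b_n]$,
\begin{equation}\label{eq:split}
\min\big(\Lambda^n_{a_n,c_n},\Lambda^n_{c_n,b_n}\big)\to0.
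\end{equation}
Otherwise, along a subsequence, both terms stay away from $0$, and $\Pi^n_{c_n,b_n}$ and $\Pi^n_{a_n,c_n}$ converge in law. The limits are exchangeable because the level sizes tend to infinity, and each of them joins $1$ and $2$ with positive probability. By \eqref{eq:coag}, this contradicts Lemma~\ref{lem:indec}.

Let $I=I_n(t)$ be the least $i\ge a_n$ with $\Lambda^n_{a_n,i+1}\ge\lambda/2$. Applying \eqref{eq:split} with $c_n=I$ and with $c_n=I+1$ gives $\Lambda^n_{a_n,I}\to0$ and $\Lambda^n_{I+1,b_n}\to0$. By \eqref{eq:coag}, $\Pi^n_{I,I+1}$ therefore converges to the $\theta(t)$-paintbox. Considering the probability that $1,\dots,m$ are together, we get
\[\sum_j\binom{d_{I,j}}m\Big/\binom{D_I}m\to\sum_{j\ge1}\theta_j(t)^m\qquad\text{for all }m\ge2.\]
The $j$-th term on the left is at most $j^{-m}$. So any termwise subsequential limit of $(d_{I,j}/D_I)_j$ has the same power sums of orders $m\ge2$ as $\theta(t)$. These sums determine a mass partition, hence
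\begin{equation}\label{eq:level}
I_n(t)/n\to t,\qquad d_{I_n(t),j}/D_{I_n(t)}\to\theta_j(t)\ \text{ for all }j\ge1,\qquad p_{I_n(t)}\to\|\theta(t)\|^2.
\end{equation}

\emph{Step 3: No other level has large degrees.} Let $K\subset(0,1)$ be compact, let $\e>0$, and consider the finite set $F=\{t\in K:\|\theta(t)\|^2\ge\e\}$. We claim that for large $n$,
\begin{equation}\label{eq:other}
i/n\in K\ \text{ and }\ p_i\ge\e\quad\Longrightarrow\quad i\in I_n(F).
\end{equation}
Otherwise, along a subsequence, there are counterexamples $i_n$ with $i_n/n\to t\in K$. By Step 1, $\Lambda(\{t\})\ge\e$, so $t\in J$. By \eqref{eq:level}, the atom of $\Lambda^n$ at $I_n(t)/n$ already converges to $\Lambda(\{t\})$, so Step 1 forces $i_n=I_n(t)$ eventually. Then $\|\theta(t)\|^2\ge\e$, so $t\in F$, a contradiction.

\emph{Step 4: Conclusion.} For large $n$, if $i/n\in K$ and $d_{i,1}\ge2\sqrt\e D_i$, then $p_i\ge\e$, so $i\in I_n(F)$. As $K$ and $\e$ are arbitrary, \eqref{eq:level} gives \Lim{\Theta}. It also gives \Lim{\neq} for large $n$, and the remaining $n$ are handled by decreasing $\delta$.

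Finally, put $\chi(p)=-\log(1-p)-p$, so that $0\le\chi(p)\le-p\log(1-p)$. For $f\ge0$ continuous with support in $K$,
\[\int f\,\mathrm d\Lambda^n-\sum_if(i/n)p_i=\sum_if(i/n)\chi(p_i).\]
On the right, the levels in $I_n(F)$ contribute $\sum_{t\in F}f(t)\chi(\|\theta(t)\|^2)+o(1)$. By \eqref{eq:other}, the others contribute at most $\e\int f\,\mathrm d\Lambda^n$. Letting $n\to\infty$ and then $\e\to0$, we see that the right-hand side tends to $\int f\,\mathrm d\Lambda-\int f\,\mathrm d\sigma$. With Step 1, this proves \Lim{\rho}.
\end{proof}

\begin{remark}\label{rem:deg}
Suppose that $\theta(t)$ has $M$ non-zero terms adding up to $1$. Start from the sequence satisfying \LimAll{} for this triple, if one is given, or from the one built in Section~\ref{sec:compact}. Let $I\sim tn$ be the level carrying the $M$ corresponding degrees. Transfer to $(I,1)$ the $o(D_I)$ children of the vertices $(I,j)$, $j>M$. Then insert a level of $M$ vertices, one between each $(I,j)$, $j\le M$, and its children. With probability tending to $1$, this changes the distances between the root and $k$ uniform vertices by at most $2$, so GP convergence is preserved. But two consecutive levels now satisfy $d_{i,1}\ge D_i/M$, and \Lim{\neq} fails.
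\end{remark}

\section{Compactness of the limit}\label{sec:compact}
We prove Theorem~\ref{th:compact} by passing to the limit in Lemmas~\ref{lem:lower} and~\ref{lem:upper} along an explicit sequence of trees.

For $0\le i<n$, put $D_i=n^2+\fl{n^4\nu((\frac in,\frac{i+1}n))}$ and $\rho_i=\min(1,\rho((\frac in,\frac{i+1}n)))$. Let $J_n$ be finite sets increasing to $J$, so slowly that the levels $\fl{rn}$, $r\in J_n$, are distinct and non-zero, and that $\sum_{r\in J_n}\rho_{\fl{rn}}\to0$. At level $i=\fl{rn}$ with $r\in J_n$, place vertices of degrees $\fl{\theta_j(r)D_i}$, $j\ge1$. At any other level $1\le i<n$, place one vertex of degree $\fl{\sqrt{\rho_i}D_i}$. In the first case keep only the indices $j\le n^2/2$. In both cases, share the remaining children as evenly as possible among the other vertices of the level, of which there are at least $n^2/2$.

These other vertices have degrees $O(D_i/n^2)$. Using $\theta_j(r)\le1/j$, we find that $p_i$ equals $\|\theta(r)\|^2$ or $\rho_i$, respectively, up to an error $O(n^{-2})$. As $\rho$ has no atom, $\rho_i\to0$ uniformly for $i/n$ in compact subsets of $(0,1)$. Hence \LimAll{} holds, and so does GP convergence.

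Fix $s<t$ in $(0,1)\setminus J$, and put $a=\fl{sn}$, $b=\fl{tn}$.

\begin{lemma}\label{lem:flow}
For these trees, $\Phi^n_{a,b}(\lambda)\to\Psi_{s,t}(\lambda)$ for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
For large $n$, the maps $\varphi_i$, $\kappa_c$ and $f_\theta$ are increasing and $1$-Lipschitz on $[0,\lambda]$, and lie between $0$ and the identity. So errors add up under composition, and $\Psi^F_{s,t}$ decreases when $F$ increases. Also $\kappa_c\circ\kappa_{c'}=\kappa_{c+c'}$, and $|\kappa_c-\kappa_{c'}|\le\lambda^2|c-c'|/2$ on $[0,\lambda]$. With $\xi=x/D_i$, we have
\[x-\varphi_i(x)=\sum_j\big((1-\xi)^{d_{i,j}}-1+d_{i,j}\xi\big),\qquad\binom d2\xi^2(1-d\xi)\le(1-\xi)^d-1+d\xi\le\binom d2\xi^2.\]
Fix $\e>0$ and let $F=\{r\in(s,t):\theta_1(r)\ge\e\}$. For $r\in F$, dominated convergence gives $\varphi_{\fl{rn}}\to f_{\theta(r)}$, uniformly on $[0,\lambda]$. For large $n$, the other levels $a\le i<b$ satisfy $d_{i,1}\le\e D_i$, hence $p_i\le\e$ and $1/D_i\le\e$. The display then gives $|\varphi_i-\kappa_{p_i}|\le C\e p_i$ on $[0,\lambda]$, where $C$ depends only on $\lambda$. By \Lim{\rho}, the sum of these $p_i$ between two consecutive points of $F\cup\{s,t\}$ converges to the $\sigma$-measure of the open interval between them. Therefore
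\[\limsup_{n\to\infty}\big|\Phi^n_{a,b}(\lambda)-\Psi^F_{s,t}(\lambda)\big|\le C\e\,\sigma([s,t])+\frac{\lambda^2}2\sum_{r\in(s,t)\setminus F}\|\theta(r)\|^2,\]
and we let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
As $U_{s,t}$ decreases when the interval grows, it is enough to consider $s,t\notin J$. By Lemma~\ref{lem:part}, $A^n_{a,b}(k)$ converges in law to the number of blocks of $\Pi_{s,t}$ on $[k]$. Let $n\to\infty$ in Lemma~\ref{lem:upper}, and in Lemma~\ref{lem:lower} with $x$ fixed, where $B$ becomes a Poisson variable. Then let $k,x\to\infty$. By Lemma~\ref{lem:flow}, the number of blocks $\#\Pi_{s,t}$ satisfies
\[\E[\#\Pi_{s,t}]\le1+U_{s,t}\qquad\text{and}\qquad\E\big[2^{-\#\Pi_{s,t}}\big]\le e^{-U_{s,t}/2}.\]
So it is a.s.\ finite if $U_{s,t}<\infty$, and a.s.\ infinite otherwise.

Consider the sample points of $\T(\nu,\rho,\Theta)$ of height greater than $t$, and let $Y_{s,t}$ be their number of classes for the relation $c(V_q,V_r)\ge s$. The first $k$ of them give at most $k$ lines at height $t$. The first $k$ with height in $(t,t+\e)$ give exactly $k$ lines, with probability tending to $1$ as $\e\to0$. Hence $Y_{s,t}$ has the law of $\#\Pi_{s,t}$.

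If $Y_{s,t}=\infty$, there are infinitely many points at mutual distances at least $2(t-s)$, so the tree is not compact. Suppose instead that all the $U_{s,t}$ are finite, and take $0=t_0<\dots<t_m=1$ outside $J$ with mesh at most $\delta$. For $r\ge1$, the sample points with height in $(t_{r+1},t_{r+2}]$ form at most $Y_{t_r,t_{r+1}}<\infty$ sets of diameter at most $4\delta$. Those with height at most $t_2$ form one more such set. The sample is dense and the tree is complete, so it is compact.
\end{proof}

\section{Application to BGW trees in varying environment}\label{sec:BGW}
For each $n$, fix an offspring law for each of the generations $0,\dots,n-1$, and let $\ell_n\to\infty$ be integers. Start the corresponding BGW process $(Z_i)_{0\le i\le n}$ from $\ell_n$ individuals. In this section $\T^n$ is its family forest, with the initial individuals glued into a single root. Conditionally on the degrees at each level, this is a tree with fixed degrees and heights. Let $q^n_{a,b}$ be the probability that an individual of generation $a$ has a descendant in generation $b$. Our only standing assumption is the convergence of the profile.

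\begin{mdframed}
\begin{description}
\item[\Lim{X}] For each $s\in[0,1)$, when $Z$ is started from $\ell_n$ individuals in generation $\fl{sn}$, the process $(Z_{\fl{tn}}/\ell_n)_{s\le t\le1}$ converges in law to some $X^s$ in the Skorokhod space $\mathbb D([s,1],[0,\infty))$.
\end{description}
\end{mdframed}

By Theorem 2.1 and Proposition 2.2 of Bansaye and Simatos \cite{BS}, this holds under their assumptions (A1) and (A2) and their no-bottleneck condition, provided that the limits do not explode. These assumptions allow the fixed discontinuities that are excluded in \cite[Section 5]{BK}.

\begin{theorem}\label{th:BGW}
Under \Lim{X}, the sample matrices of $\T^n/n$ converge in law. If moreover
\begin{equation}\label{eq:q}
\forall\,0<s<t\le1,\qquad\limsup_{n\to\infty}\ell_n\,q^n_{\fl{sn},\fl{tn}}<\infty,
\end{equation}
then $\T^n/n$ converges in law for the GHP topology. Conversely, if $\P(X^0(1)>0)>0$, then \eqref{eq:q} is necessary for GHP tightness.
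\end{theorem}

We do not claim that the limit is always of the form $\T(\nu,\rho,\Theta)$.

\begin{proof}
\emph{Step 1: Poisson samples.} Fix $\lambda>0$ and put on each non-root vertex an independent Poisson number of marks with mean $\lambda/(n\ell_n)$. Choose inductively $0=t_0<\dots<t_m=1$, with mesh at most $\delta$, so that $X^{t_r}$ is a.s.\ continuous at $t_{r+1}$ for $r<m-1$. Put $b_r=\fl{t_rn}$. Call an individual of generation $b_r$ \emph{active} if one of its strict descendants is marked. Let $\pi^n_r$ be the probability of this event, so that $\pi^n_m=0$.

For $r<m$, attach two numbers to an individual of generation $b_r$: its number of active descendants in generation $b_{r+1}$, and the number of marks on its descendants in generations $b_r+1,\dots,b_{r+1}$. Let $G^n_r(y,z)$ be their joint generating function. The individual is active exactly when the pair is non-zero. Assume that $\ell_n\pi^n_{r+1}\to\pi_{r+1}<\infty$. Considering $\ell_n$ independent individuals, \Lim{X} gives for $y,z\in[0,1]$
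\[G^n_r(y,z)^{\ell_n}\to G_r(y,z):=\E\Big[\exp\Big(-\pi_{r+1}(1-y)X^{t_r}(t_{r+1})-\lambda(1-z)\int_{t_r}^{t_{r+1}}X^{t_r}(t)\,\mathrm dt\Big)\Big]>0.\]
Hence $\ell_n(1-G^n_r)\to-\log G_r$, and in particular $\ell_n\pi^n_r\to\pi_r:=-\log G_r(0,0)<\infty$. By downward induction this holds for every $r<m$. We have $\pi_r>0$, since $X^{t_r}$ is right-continuous and starts from $1$. The generating function of the pair for an active individual thus converges to $1+\pi_r^{-1}\log G_r$. This limit is continuous at $(1,1)$, so the pair converges in law.

By the branching property, the active individuals, labelled by their numbers of marks as above, form a labelled BGW forest with $m$ generations. Its number of roots is binomial with parameters $(\ell_n,\pi^n_0)$. This forest therefore converges in law. It determines the number of marks, and also the rescaled distances between the root and the marks up to an error $O(\delta+1/n)$. List the marks in a uniform order. As $\delta$ is arbitrary, the laws of the resulting finite distance matrices form a Cauchy sequence for the Prokhorov distance, and so they converge.

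\emph{Step 2: Samples of fixed size.} Let $M_n=\sum_{i=1}^nZ_i/(n\ell_n)$, which converges in law to $\int_0^1X^0\in(0,\infty)$. Let $F_n$ be a fixed bounded, continuous, non-negative function of the rescaled distances between the root and $k$ independent uniform non-root vertices. Step 1, on the event that there are exactly $k$ marks, shows that $\E[M_n^ke^{-\lambda M_n}F_n]$ converges for every $\lambda>0$. The measures $\E[F_n;M_n\in\mathrm dx]$ are bounded and tight on $(0,\infty)$. By uniqueness of Laplace transforms they have a single limit point, so $\E[F_n]$ converges. As distances are at most $2$ and the mass of the root vanishes, the sample matrices converge in law.

\emph{Step 3: Sufficiency of \eqref{eq:q}.} For $a\ge1$, given $Z_a$, the variable $A_{a,b}$ is binomial with parameters $(Z_a,q_{a,b})$. Since $\max_iZ_i/\ell_n$ is tight and $\h^n\le n$, Proposition~\ref{prop:tight} gives GHP tightness. To check \eqref{eq:slab}, choose $\delta$ such that $X^0$ is a.s.\ continuous at the multiples of $\delta$ in $(0,1)$. We may assume $(r+1)\delta\le1$. For $\e>0$, we have $\P(\h^n\ge a_{r+1},Z_{a_r}<\e\ell_n)\le\e\ell_nq_{a_r,a_{r+1}}$. So the upper limit in \eqref{eq:slab} is at most
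\[C\e+\P\Big(X^0(r\delta)\ge\e,\ \int_{(r-1)\delta}^{r\delta}X^0\le\eta\int_0^1X^0\Big),\]
with $C$ independent of $\e$ and $\eta$. By continuity at $r\delta$, the last probability tends to $0$ with $\eta$. Thus Proposition~\ref{prop:conv} applies.

\emph{Step 4: Necessity of \eqref{eq:q}.} Assume GHP tightness, and suppose that $\ell_nq_{a,b}\to\infty$ along a subsequence, where $a=\fl{sn}$ and $b=\fl{tn}$. As $A_{a,b}$ is tight, $Z_a/\ell_n\to0$ in probability along this subsequence. By the branching property, $\E[e^{-Z_n/\ell_n}]=\E[\gamma_n^{Z_a/\ell_n}]$ with $\gamma_n\to\E[e^{-X^s(1)}]>0$. Hence $X^0(1)=0$ a.s.
\end{proof}

\appendix
\section{Facts on the GP and GHP topologies}\label{sec:top}
Our spaces are complete and separable, and carry a root and a probability measure. A sequence converges for the GP topology if its terms and its limit can be embedded isometrically in one space so that the roots converge and the measures converge weakly. For the GHP topology the spaces are compact, and their images must also converge for the Hausdorff distance. We use three standard facts.

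\begin{description}
\item[(T1)] Random spaces converge in law for the GP topology to a given random space if and only if their sample matrices converge in law to its sample matrix. The law of the sample matrix determines the law of a space whose measure has full support \cite{GPW,LVW}. If the space is compact, this also holds for its law in the GHP sense, since it is the a.s.\ GHP limit of its root and first $k$ sample points with their empirical measure.

\item[(T2)] A sequence of random compact spaces is GHP-tight if and only if the diameters are tight and, for each $r>0$, the minimal numbers of balls of radius $r$ needed to cover them are tight. This follows from Gromov's precompactness criterion, see \cite{ADH}.

\item[(T3)] For $r,\eta>0$, the set of compact spaces in which every closed ball of radius $r$ has mass at least $\eta$ is GHP-closed, compare \cite{ALW}. Indeed, in a common embedding, each point $x$ of the limit is a limit of points $x_n$, and the portmanteau theorem gives $\mu(\overline B(x,r))\ge\limsup_n\mu_n(\overline B(x_n,r))$.
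\end{description}

\end{document}
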